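\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\HS{{\rm HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Intermediate singular values]{A short proof of the upper bound for
intermediate singular values of random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wei's theorem that an $n\times n$ matrix $A$ with
i.i.d.\ centered sub-gaussian entries of unit variance satisfies
\[
 s_{n+1-l}(A)\le Ct\frac{l}{\sqrt n}
\]
with probability at least $1-\exp(-tl)$. The proof rests on the
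Sherman--Morrison formula and the Hanson--Wright inequality. It needs neither
identical distribution nor Wei's anti-concentration hypothesis, and for
$l\le n/2$ it gives the optimal failure probability $\exp(-t^2l^2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a real $n\times n$ matrix with singular values
$s_1(A)\ge\dots\ge s_n(A)$, so that $s_{n+1-l}(A)$ is the $l$th smallest one.
For a standard gaussian matrix and $l\le n/2$, Szarek \cite{Sz90,Sz91} showed
that $s_{n+1-l}(A)$ is of order $l/\sqrt n$, except with probability
$C\exp(-cl^2)$. For i.i.d.\ sub-gaussian entries, a lower bound of this order
follows from the work of Rudelson and Vershynin on rectangular matrices
\cite{RVrect}. Its probability was sharpened by Nguyen \cite{Ng}; see also
\cite{LTT}.

The upper bound was first obtained for $l=1$, by Rudelson and Vershynin
\cite{RVupper}. Nguyen and Vu \cite{NV} gave an exponential tail in this case,
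and Litvak, Tikhomirov and Tomczak-Jaegermann \cite{LTT} gave a gaussian tail.
Wei \cite{Wei} treated all $l$. For i.i.d.\ sub-gaussian entries with mean 0 and
variance 1 that satisfy an additional condition on the L\'evy concentration
function, the main theorem of \cite{Wei} states that
\begin{equation}\label{wei}
 \P\left(s_{n+1-l}(A)>C_1\frac{tl}{\sqrt n}\right)\le\exp(-C_2tl),
 \qquad t>1,\quad 1\le l\le n.
\end{equation}
Recently, Fernandez and Polavarapu \cite{FP} extended this to independent
entries with only two moments and a uniform anti-concentration bound, for
$l\le(1-\delta)n$ and with the tail $\exp(-c\min\{tl,n\})$. Local
Marchenko--Pastur laws at the hard edge \cite{CMS,KM} give finer asymptotic
information, with different hypotheses and probability estimates.

The proofs in \cite{Wei} and \cite{FP} construct a subspace on which $A^{-1}$
is large. They combine a net argument, small ball estimates for linear images,
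and two deep results of Littlewood--Offord theory: the lower bounds for the
least singular value of a rectangular matrix and for the distance to a random
subspace. The proof in \cite{LTT} for $l=1$ also depends on the distance
theorem, as well as on restricted invertibility and no-gaps delocalization.

In this paper we prove \eqref{wei} without any of these tools, by following the
trace of one resolvent as columns are removed and put back. Apart from linear
algebra, we use only the Hanson--Wright inequality and, in the easy range
$tl\gtrsim n$, the standard bound on the operator norm. Write
$\|Z\|_{\psi_2}=\inf\{\lambda>0:\E\exp(Z^2/\lambda^2)\le2\}$. Our hypothesis
is the following.

\begin{assumption}\label{assume}
The entries of $A$ are independent real random variables with mean $0$,
variance $1$ and $\psi_2$-norm at most $K$.
\end{assumption}

\begin{theorem}[Upper bound for square matrices]\label{main}
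Let $A$ be an $n\times n$ matrix satisfying Assumption \ref{assume}. There is a
constant $C$, depending only on $K$, such that for all $t\ge1$ and
$1\le l\le n$,
\[
 \P\left(s_{n+1-l}(A)>C\frac{tl}{\sqrt n}\right)\le\exp(-tl).
\]
If $l\le n/2$, the right-hand side can be replaced by $\exp(-t^2l^2)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \eqref{wei}, with $C_1=C$ and $C_2=1$. Wei
expected that the condition on the concentration function could be removed,
which also follows from \cite{FP} in the range considered there. Wei further
suggested that the optimal exponent is of order $l^2$. To our knowledge, the
second assertion of the theorem is new for non-gaussian entries and general
$l$. We do not treat the heavy-tailed entries allowed in \cite{FP}.
\end{remark}

\begin{remark}
The exponent $t^2l^2$ is optimal up to a constant. Indeed,
$s_{n+1-l}(A)\ge s_n(A)$, and a gaussian matrix satisfies
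$\P(s_n(A)\ge x/\sqrt n)\ge\exp(-C'x^2)$ for large $x$ (see \cite{Sz91} and
\cite[Section 1]{LTT}). This exponent cannot hold up to $l=n$, since a single
gaussian entry exceeds $Ct\sqrt n$ with probability at least $\exp(-C't^2n)$.
\end{remark}

As in \cite{Wei}, the theorem has a rectangular version and a two-sided
version. The latter extends Szarek's estimate to sub-gaussian entries.

\begin{corollary}[Upper bound for rectangular matrices]\label{rect}
Let $0\le k<n$, and let $A$ be an $n\times(n-k)$ matrix satisfying
Assumption \ref{assume}. Then the conclusions of Theorem \ref{main} hold for
$k<l\le n$.
\end{corollary}

\begin{corollary}[Two-sided bound]\label{twosided}
Let $A$ be an $n\times n$ matrix with i.i.d.\ entries satisfying Assumption
\ref{assume}. There are $c_1,C>0$, depending only on $K$, such that for
$1\le l\le n/2$,
\[
 \P\left(\frac{c_1l}{\sqrt n}\le s_{n+1-l}(A)\le\frac{Cl}{\sqrt n}\right)
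 \ge1-3\exp(-c_1l^2).
\]
\end{corollary}

Section 2 collects the standard facts that we need. Theorem \ref{main} is
proved in Section 3, and the corollaries are deduced in Section 4.

\section{Notation and Preliminaries}

We write $[n]=\{1,\dots,n\}$ and denote the columns of $A$ by
$X_1,\dots,X_n$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_\HS$. The eigenvalues of a symmetric matrix $M$ are
$\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $M\succeq N$ means that $M-N$ is
positive semidefinite.

\subsection{Resolvent identities}

Given $z>0$ and $S\subset[n]$, put
\[
 G_S:=z\Big(zI+\sum_{i\in S}X_iX_i^T\Big)^{-1},\qquad G:=G_{[n]}.
\]
The eigenvalues of $G_S$ lie in $(0,1]$, and
\begin{equation}\label{eig}
 \lambda_k(G)=\frac{z}{z+s_{n+1-k}(A)^2}.
\end{equation}
For $j\notin S$, the Sherman--Morrison formula reads
\begin{equation}\label{SM}
 G_S-G_{S\cup\{j\}}=\frac{(G_SX_j)(G_SX_j)^T}{z+\langle G_SX_j,X_j\rangle}.
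\end{equation}
We record two well-known consequences.

\begin{lemma}\label{res}
\begin{enumerate}
\item If $S\subset T\subset[n]$ and $|T\setminus S|\le m$, then
\[
 G_S\succeq G_T,\qquad \tr G_S\le\tr G_T+m,\qquad
 \lambda_{i+m}(G_S)\le\lambda_i(G_T)\quad(i\le n-m).
\]
\item With $q_j:=\langle G_{[n]\setminus\{j\}}X_j,X_j\rangle$, we have
\[
 \tr G=\sum_{j=1}^n\frac{z}{z+q_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix in \eqref{SM} is positive semidefinite and has rank at most 1. Its
trace is at most 1, because $G_S\succeq G_S^2$. Hence $G_S-G_T$ is positive
semidefinite, with rank and trace at most $m$. Together with Weyl's inequality,
this gives (1).

By \eqref{SM}, $\langle GX_j,X_j\rangle=q_j-q_j^2/(z+q_j)=zq_j/(z+q_j)$.
Taking the trace of $G(zI+\sum_jX_jX_j^T)=zI$ and dividing by $z$, we get
$\tr G=n-\sum_jq_j/(z+q_j)$, which is (2).
\end{proof}

\subsection{Concentration theorems}

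Let $X$ be a random vector whose coordinates are as in Assumption
\ref{assume}. The Hanson--Wright inequality \cite[Theorem 1.1]{RVHW} states
that for every fixed matrix $W$ and every $v>0$,
\[
 \P\big(|\langle WX,X\rangle-\tr W|>v\big)\le
 2\exp\left(-c_0\min\left\{\frac{v^2}{K^4\|W\|_\HS^2},
 \frac{v}{K^2\|W\|}\right\}\right),
\]
where $c_0>0$ is an absolute constant. We use only the following special case.

\begin{theorem}\label{HW}
There is $c=c(K)>0$ such that if $\|W\|\le1$ and $\|W\|_\HS^2\le2v$, then
\[
 \P\big(\langle WX,X\rangle>\tr W+v\big)\le2e^{-cv}.
\]
\end{theorem}

From now on, $c$ denotes this constant. We also need the standard estimate of
the operator norm \cite[Theorem 4.4.5]{Ver}.

\begin{theorem}\label{norm}
If an $n\times n$ matrix $A$ satisfies Assumption \ref{assume}, then for every
$v>0$,
\[
 \P\big(\|A\|>C_0K(2\sqrt n+v)\big)\le2e^{-v^2},
\]
where $C_0$ is an absolute constant.
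\end{theorem}

\section{Proof of Theorem \ref{main}}

We first describe the idea. By \eqref{eig}, $\tr G$ is a smoothed count of the
singular values below $\sqrt z$. Step 1 shows that this trace is large. It could
still be made up of many small eigenvalues, with fewer than $k$ large ones, and
Step 2 excludes this possibility. Removing $4k$ columns creates $4k$
eigenvalues equal to 1. If $G$ has fewer than $k$ large eigenvalues, the trace
must therefore fall quickly when the columns are put back. But by \eqref{SM},
an independent column typically lowers $\tr G_S$ by at most about
$\tr G_S^2/\tr G_S$, and this ratio is small when the trace is made up of small
eigenvalues.

Step 1 is a regularized form of the counting argument used to bound
$\|A^{-1}\|_\HS$ from below in \cite[Theorem 1.3]{LTT}. Setting aside a block of
columns is also the starting point of \cite{Wei}. The device of following the
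trace of a resolvent through rank one updates comes from Batson, Spielman and
Srivastava \cite{BSS}, and Srivastava and Vershynin \cite{SV} applied it to the
extreme eigenvalues of random matrices. The new ingredient is the comparison in
Step 2, which makes lower bounds on singular values unnecessary.

\begin{claim}
Let $k\ge1$ be an integer and let $40k\le u\le n/4$. Then
\[
 \P\left(s_{n+1-k}(A)>\frac{11u}{\sqrt n}\right)\le\big(40e^{-cu/2}\big)^k.
\]
\end{claim}

\begin{proof}[Proof of Theorem \ref{main}, given the claim]
Put $r:=tl\ge1$ and $L:=\max\{40,10/c\}$.

Suppose that $8Lr\le n$. Take $k=\lceil r\rceil$ and $u=Lk$, so that $k\ge l$
and $40k\le u\le2Lr\le n/4$. Since $s_{n+1-l}(A)\le s_{n+1-k}(A)$, the claim
gives
\[
 \P\left(s_{n+1-l}(A)>\frac{22Lr}{\sqrt n}\right)\le\big(40e^{-5k}\big)^k
 \le e^{-k^2}\le e^{-r^2}.
\]
This proves both assertions in this case.

Suppose that $8Lr>n$. By Theorem \ref{norm}, outside an event of probability
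$2e^{-2r}\le e^{-r}$,
\[
 s_{n+1-l}(A)\le\|A\|\le C_0K\big(2\sqrt n+\sqrt{2r}\big)
 \le\frac{20C_0KLr}{\sqrt n}.
\]
This proves the first assertion, and with it \eqref{wei}. For the second one,
view $A$ as a vector in $\R^{n^2}$ and apply Theorem \ref{HW} with $W=I$ and
$v=(8Lr)^2\ge n^2$. Outside an event of probability $2e^{-cv}\le e^{-r^2}$ we
have $\|A\|_\HS^2\le2v$. For $l\le n/2$, this implies
$s_{n+1-l}(A)^2\le2\|A\|_\HS^2/n\le(16Lr)^2/n$.
\end{proof}

\begin{proof}[Proof of the claim]
Set
\[
 z:=\frac{16u^2}{n}\le4u,\qquad p:=2e^{-cu/2}.
\]
If $s_{n+1-k}(A)>11u/\sqrt n$, then $s_{n+1-k}(A)^2>7z$, and \eqref{eig} gives
$\lambda_k(G)\le1/8$. Hence one of the events
\[
 \mathcal E_1:=\{\tr G\le u\},\qquad
 \mathcal E_2:=\{\tr G>u\ \text{ and }\ \lambda_k(G)\le1/8\}
\]
occurs. We show that $\P(\mathcal E_1)\le(4p)^k$ and
$\P(\mathcal E_2)\le(16p)^k$. The sum of these bounds is at most $(20p)^k$, as
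required.

\medskip
{\bf Step 1. The trace is large.}
For $J\subset[n]$ with $|J|=k$, let $\mathcal B_J$ be the event that
\[
 \tr G_{[n]\setminus J}\le2u\qquad\text{and}\qquad
 \langle G_{[n]\setminus J}X_j,X_j\rangle>4u\quad\text{for all }j\in J.
\]
Condition on the columns outside $J$, and suppose that the first inequality
holds. Theorem \ref{HW} then applies with $W=G_{[n]\setminus J}$ and $v=2u$,
because $\|W\|_\HS^2\le\tr W\le2u$. The $k$ columns in $J$ are independent, so
$\P(\mathcal B_J)\le p^k$.

On $\mathcal E_1$, Lemma \ref{res}(2) shows that at least $n/2$ indices $j$
satisfy $z/(z+q_j)<2u/n$, that is,
\[
 q_j>\frac{nz}{2u}-z=8u-z\ge4u.
\]
If $J$ consists of $k$ such indices, then $\mathcal B_J$ occurs. Indeed, Lemma
\ref{res}(1) gives $\tr G_{[n]\setminus J}\le u+k\le2u$ and
$\langle G_{[n]\setminus J}X_j,X_j\rangle\ge q_j$ for $j\in J$. Since
$k\le n/4$, there are at least
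$\binom{\lceil n/2\rceil}{k}\ge4^{-k}\binom nk$ such sets $J$. The expected
number of events $\mathcal B_J$ that occur is at most $\binom nkp^k$, so
Markov's inequality yields $\P(\mathcal E_1)\le(4p)^k$.

\medskip
{\bf Step 2. A large trace forces $k$ large eigenvalues.}
For $n-4k<j\le n$, let $H_j:=G_{[j-1]}$ be the resolvent just before $X_j$ is
added. By \eqref{SM}, adding $X_j$ lowers the trace by
\[
 \delta_j:=\tr G_{[j-1]}-\tr G_{[j]}
 =\frac{\langle H_j^2X_j,X_j\rangle}{z+\langle H_jX_j,X_j\rangle}\in[0,1].
\]
Let $\mathcal D_j$ be the event that $\delta_j>1/2$ and
\begin{equation}\label{flat}
 \tr H_j\ge u,\qquad\tr H_j^2\le\tfrac14\tr H_j.
\end{equation}

\smallskip
{\bf Step 2.1. Each $\mathcal D_j$ is unlikely.}
Condition on $X_1,\dots,X_{j-1}$. This determines $H_j$, and we may suppose
that \eqref{flat} holds. Put $W=2H_j^2-H_j$ and $v=\frac12\tr H_j\ge u/2$.
Since $|2x^2-x|\le x$ on $[0,1]$, we have $\|W\|\le1$ and
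$\|W\|_\HS^2\le\tr H_j=2v$. By \eqref{flat}, $\tr W+v\le0$. Now $\delta_j>1/2$
implies $\langle WX_j,X_j\rangle>0$, so Theorem \ref{HW} gives
\[
 \P(\mathcal D_j\mid X_1,\dots,X_{j-1})\le p.
\]
The event $\mathcal D_j$ depends only on $X_1,\dots,X_j$. By successive
conditioning, any $k$ given events $\mathcal D_j$ occur together with
probability at most $p^k$.

\smallskip
{\bf Step 2.2. On $\mathcal E_2$, at least $k$ of the events $\mathcal D_j$
occur.}
Assume $\mathcal E_2$. For each of the $4k$ indices $j$, Lemma \ref{res}(1)
gives $\tr H_j\ge\tr G>u\ge40k$ and $\lambda_{5k}(H_j)\le\lambda_k(G)\le1/8$.
Therefore
\[
 \tr H_j^2\le5k+\tfrac18\tr H_j\le\tfrac14\tr H_j,
\]
and \eqref{flat} holds.

The matrix $G_{[n-4k]}$ fixes every vector orthogonal to
$X_1,\dots,X_{n-4k}$, so its $4k$ largest eigenvalues equal 1. Also
$G_{[n-4k]}\succeq G$, so $\lambda_i(G_{[n-4k]})\ge\lambda_i(G)$ for all $i$.
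Keeping only the terms with $k<i\le4k$, we obtain
\[
 \sum_{j=n-4k+1}^n\delta_j
 =\sum_{i=1}^n\big(\lambda_i(G_{[n-4k]})-\lambda_i(G)\big)
 \ge3k\cdot\frac78>\frac{5k}2.
\]
If fewer than $k$ of the $4k$ numbers $\delta_j\in[0,1]$ exceeded $1/2$, their
sum would be at most $k+3k/2=5k/2$. Hence at least $k$ of the events
$\mathcal D_j$ occur. By Step 2.1 and the union bound,
\[
 \P(\mathcal E_2)\le\binom{4k}{k}p^k\le(16p)^k.\qedhere
\]
\end{proof}

\section{Deduction of Corollaries \ref{rect} and \ref{twosided}}

\begin{proof}[Proof of Corollary \ref{rect}]
Append to $A$ a block of $k$ independent columns, each distributed as $X_1$.
The resulting square matrix $\tilde A$ satisfies Assumption \ref{assume}, and
$\tilde A\tilde A^T\succeq AA^T$. Thus $s_{n+1-l}(A)\le s_{n+1-l}(\tilde A)$
for $k<l\le n$, and Theorem \ref{main} applies to $\tilde A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
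Nguyen's estimate \cite{Ng}, in the form given in \cite[Theorem 2.1]{LTT},
states that under these hypotheses
\[
 \P\left(s_{n+1-l}(A)\le\frac{c_1l}{\sqrt n}\right)\le2\exp(-c_1l^2),
 \qquad1\le l\le n,
\]
for some $c_1=c_1(K)>0$. We may assume that $c_1\le1$. It remains to add the
probability $\exp(-l^2)$ from Theorem \ref{main} with $t=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava,
\emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. 41 (2012), 1704--1721.

\bibitem{CMS} C. Cacciapuoti, A. Maltsev and B. Schlein,
\emph{Local Marchenko--Pastur law at the hard edge of sample covariance
matrices}, J. Math. Phys. 54 (2013), 043302.

\bibitem{FP} M. Fernandez V and A. R. Polavarapu,
\emph{Intermediate singular values of random matrices under second-moment and
anti-concentration assumptions}, arXiv:2608.30722 (2026).

\bibitem{KM} A. Kafetzopoulos and A. Maltsev,
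\emph{Local Marchenko--Pastur law at the hard edge of the sample covariance
ensemble}, arXiv:2206.01971.

\bibitem{LTT} A. E. Litvak, K. Tikhomirov and N. Tomczak-Jaegermann,
\emph{Small ball probability for the condition number of random matrices},
in Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2266,
Springer, 2020; arXiv:1901.08655.

\bibitem{Ng} H. H. Nguyen,
\emph{Random matrices: overcrowding estimates for the spectrum},
J. Funct. Anal. 275 (2018), 2197--2224.

\bibitem{NV} H. H. Nguyen and V. H. Vu,
\emph{Normal vector of a random hyperplane},
Int. Math. Res. Not. IMRN (2018), 1754--1778.

\bibitem{RVupper} M. Rudelson and R. Vershynin,
\emph{The least singular value of a random square matrix is $O(n^{-1/2})$},
C. R. Math. Acad. Sci. Paris 346 (2008), 893--896.

\bibitem{RVrect} M. Rudelson and R. Vershynin,
\emph{Smallest singular value of a random rectangular matrix},
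Comm. Pure Appl. Math. 62 (2009), 1707--1739.

\bibitem{RVHW} M. Rudelson and R. Vershynin,
\emph{Hanson--Wright inequality and sub-gaussian concentration},
Electron. Commun. Probab. 18 (2013), no. 82.

\bibitem{SV} N. Srivastava and R. Vershynin,
\emph{Covariance estimation for distributions with $2+\varepsilon$ moments},
Ann. Probab. 41 (2013), 3081--3111.

\bibitem{Sz90} S. J. Szarek,
\emph{Spaces with large distance to $\ell_\infty^n$ and random matrices},
Amer. J. Math. 112 (1990), 899--942.

\bibitem{Sz91} S. J. Szarek,
\emph{Condition numbers of random matrices},
J. Complexity 7 (1991), 131--149.

\bibitem{Ver} R. Vershynin,
\emph{High-Dimensional Probability}, first edition,
Cambridge University Press, 2018.

\bibitem{Wei} F. Wei,
\emph{Upper bound for intermediate singular values of random matrices},
J. Math. Anal. Appl. 445 (2017), 1530--1547; arXiv:1606.03931.

\end{thebibliography}

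\end{document}
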